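\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\BH}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tmin}{\otimes_{\min}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the co-amenability transfer theorem\\
for local reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Dong proved that a unital $C^*$-algebra $B$ is locally reflexive
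whenever it contains a locally reflexive unital subalgebra $A$ for which
$A^{**}\subset B^{**}$ is co-amenable. We give a short proof from the
Hahn--Banach theorem and the basic properties of the standard form.
The weak containment theorem of Bannon, Marrakchi, and Ozawa is replaced
by a direct argument with two real orthogonal projections, and no
approximation theorem for correspondences is needed.
\end{abstract}

\section{Introduction}

A $C^*$-algebra is locally reflexive when the finite-dimensional pieces
of its bidual can be moved into the algebra by complete contractions,
with small weak$^*$ error. The notion goes back to Effros and Haagerup
\cite{EH}. Kirchberg asked in 2011 whether it survives several standard
constructions, among them tensoring with the CAR algebra, inductive
limits, and crossed products by $\mathbb Z$. Zhao and Dong \cite{ZD}
recently answered five of his questions by means of a single theorem.

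Call a unital inclusion $R\subset M$ of von Neumann algebras
\emph{co-amenable} if some conditional expectation, normal or not, maps
$R'$ onto $M'$, both commutants being taken on the standard Hilbert
space $L^2(M)$.

\begin{theorem}[Zhao--Dong {\cite[Theorem~1.1]{ZD}}]\label{thm:transfer}
Let $A$ be a $C^*$-subalgebra of a unital $C^*$-algebra $B$, with the same
unit, and suppose that the canonical inclusion $A^{**}\subset B^{**}$ is
co-amenable. If $A$ is locally reflexive, then so is $B$.
\end{theorem}

Our purpose is to give a simpler proof. By duality,
Theorem~\ref{thm:transfer} follows at once from a statement about von
Neumann algebras. For commuting representations $\pi$ and $\sigma$, write
$\pi\times\sigma$ for the representation
$x\otimes d\mapsto\pi(x)\sigma(d)$ of the algebraic tensor product. We
call it \emph{min-contractive} if it is contractive for the minimal norm.

\begin{theorem}[Transfer of the minimal norm]\label{thm:min}
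Let $R\subset M$ be co-amenable and let $D$ be a unital $C^*$-algebra.
Let $\pi$ and $\sigma$ be commuting representations of $M$ and $D$, with
$\pi$ normal. If $\pi\times\sigma$ is min-contractive on $R\odot D$,
then it is min-contractive on $M\odot D$.
\end{theorem}

The proof in \cite{ZD} rests on two substantial results. The first is
the characterization of co-amenability by weak containment of
correspondences. It is due to Anantharaman-Delaroche \cite{AD} in the
semifinite case and to Bannon, Marrakchi, and Ozawa
\cite[Appendix~A]{BMO} in general. The general case, which is the one
needed for biduals, is deduced in \cite{BMO} from a complex interpolation
theorem of Pisier \cite{Pis} and Haagerup \cite{Haa93} and from the theory
of self-polar forms \cite{Con74,Wor}. The second is the approximation of
completely positive maps by coefficients of a correspondence \cite{AD}.
Zhao and Dong apply it to a relative tensor product, normalize the
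resulting maps, and bring their values into $B$ by Kaplansky density.

None of these results is used here. The main step is
Proposition~\ref{prop:coefficients}, which says that if $N\subset Q$
admits a conditional expectation $E$, then the coefficients
$\langle xJyJ\xi,\xi\rangle$, $\xi\in L^2(N)_+$, are limits of
coefficients of $L^2(Q)$. This is a form of the weak containment theorem
of \cite{BMO}, and only the proof is claimed as new. These coefficients
are determined by the real subspaces $\overline{N_\sa\xi}$ and
$\overline{N'_\sa\xi}$. Approximating $\langle E(\,\cdot\,)\xi,\xi\rangle$
by normal functionals embeds $L^2(N)$ in an ultrapower of $L^2(Q)$, and
the embedding obviously respects the first subspace. We approximate at
the same time the smaller functionals given by the projections of $N'$.
A comparison of two norms then shows that the embedding respects the
second subspace as well.

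Several ingredients have classical sources. The convexity argument is
Day's \cite{Day}, which Connes applied to hypertraces \cite{Con76}. The
description of $J$ by real projections comes from Rieffel and Van Daele
\cite{RvD}. Showing that an isometry intertwines modular data is the
method of Takesaki's theorem on normal expectations \cite{Tak72}.
Ultrapowers of standard forms occur in \cite{Ray,Mar}, although we need
only the ultrapower of a Hilbert space. The use of minimal norms in place
of approximating maps follows Effros and Lance \cite{EL} and Effros and
Haagerup \cite{EH}.

The applications in \cite[Sections~4 and~5]{ZD} use the statement of
Theorem~\ref{thm:transfer} and not its proof, so we do not repeat them.

\section{Local reflexivity and standard forms}

Inclusions and representations are unital, and inner products are linear
in the first variable. A conditional expectation is a unital completely
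positive projection onto a subalgebra; it is a bimodule map over its
range. The normal extension to $C^{**}$ of a representation $\pi$ of $C$
is denoted by $\bar\pi$.

\begin{definition}
A $C^*$-algebra $C$ is \emph{locally reflexive} if, for each
finite-dimensional operator space $F$, the complete contractions
$F\to C$ are point-weak$^*$ dense in the complete contractions
$F\to C^{**}$.
\end{definition}

The next lemma is the characterization by property $(C'')$ from
\cite[\S5]{EH}. We recall the argument.

\begin{lemma}\label{lem:duality}
A unital $C^*$-algebra $C$ is locally reflexive if and only if, for every
unital $C^*$-algebra $D$ and every representation $\pi\times\sigma$ of
$C\tmin D$, the representation $\bar\pi\times\sigma$ of $C^{**}\odot D$
is min-contractive.
\end{lemma}

\begin{proof}
For finite-dimensional $F$, the complete contractions from $F^*$ to an
operator space $X$ form the unit ball of $X\tmin F$. By Goldstine's
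theorem, local reflexivity thus means that the linear bijection
$C^{**}\tmin F\to(C\tmin F)^{**}$ is contractive for all such $F$.
Each $F$ embeds in a unital $C^*$-algebra $D$, and then
$(C\tmin F)^{**}\subset(C\tmin D)^{**}$ isometrically. So the condition
is that the canonical map $j\colon C^{**}\odot D\to(C\tmin D)^{**}$ be
contractive for the minimal norm, for all $D$. Finally,
$\bar\pi\times\sigma$ is $j$ followed by the normal extension of
$\pi\times\sigma$, and this extension is isometric for the universal
representation.
\end{proof}

The standard form of a von Neumann algebra $N$ consists of a faithful
normal representation on $L^2(N)$, a conjugation $J=J_N$, and a self-dual
cone $L^2(N)_+$. We use the following properties \cite{Haa}.
\begin{enumerate}
\item[(S1)] We have $JNJ=N'$. For $\xi\in L^2(N)_+$ and $x\in N$, we have
  $J\xi=\xi$ and $\langle xJxJ\xi,\xi\rangle\geq0$. The same space,
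  conjugation and cone are a standard form of $N'$.
\item[(S2)] Every normal positive functional on $N$ equals
  $\omega_\xi=\langle\,\cdot\,\xi,\xi\rangle$ for some $\xi\in L^2(N)_+$.
\item[(S3)] For a projection $e\in N$, restricting to $eJeJL^2(N)$ gives
  a standard form of $eNe$. If $\xi\in L^2(N)_+$ and $e$ is the support
  of $\omega_\xi$, then $\xi$ lies in this subspace and is cyclic and
  separating there for $eNe$.
\end{enumerate}
We also use the elementary Radon--Nikodym theorem: a functional on $N$
with $0\leq\rho\leq\omega_\xi$ has the form
$\langle\,\cdot\,\xi,b\xi\rangle$ with $b\in N'$ and $0\leq b\leq1$
\cite[Theorem~2.3.19]{BR}.

From now on, orthogonality refers to the real inner product
$\re\langle\,\cdot\,,\cdot\,\rangle$. For $\xi\in L^2(N)_+$, let $p$ and
$p'$ be the real-linear orthogonal projections onto
\[
  K=\overline{N_\sa\xi}\qquad\text{and}\qquad K'=\overline{N'_\sa\xi},
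\]
where the subscript denotes the self-adjoint part. The following facts
are familiar from the approach to modular theory in \cite{RvD}.

\begin{lemma}\label{lem:real}
For every $\xi\in L^2(N)_+$ we have $K\perp\ii K'$ and
\begin{equation}\label{eq:root}
  \langle xJyJ\xi,\xi\rangle
  =\re\bigl\langle(pp'p)^{1/2}y\xi,x\xi\bigr\rangle,
  \qquad x,y\in N_\sa .
\end{equation}
If $\xi$ is cyclic and separating, then
$L^2(N)=K\oplus\ii K'=K'\oplus\ii K$.
\end{lemma}

\begin{proof}
A product of commuting self-adjoint operators is self-adjoint. Hence
inner products between $K$ and $K'$ are real, and $K\perp\ii K'$. In
particular, for $x,y\in N_\sa$,
\[
  \langle xJyJ\xi,\xi\rangle=\langle Jy\xi,x\xi\rangle
  =\re\langle pJp\,y\xi,x\xi\rangle .
\]
On the real Hilbert space, $J$ is a self-adjoint involution with
$JK=K'$. So $pJp$ is self-adjoint with square $pp'p$. It is positive by
(S1) and the last display with $y=x$. This proves \eqref{eq:root}.

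Let $\xi$ be cyclic and separating and let $\zeta\perp\ii K$. Then
$\langle x\xi,\zeta\rangle$ is real for $x\in N_\sa$, so $\zeta$ is fixed
by the adjoint of the conjugate-linear operator $x\xi\mapsto x^*\xi$,
$x\in N$. This adjoint is the closure of $b\xi\mapsto b^*\xi$, $b\in N'$
\cite[\S2.5.2]{BR}. Thus there are $b_n\in N'$ with $b_n\xi\to\zeta$ and
$b_n^*\xi\to\zeta$, and averaging shows that $\zeta\in K'$. Hence
$L^2(N)=K'\oplus\ii K$. Multiplying by $\ii$ gives the other
decomposition.
\end{proof}

\section{Proof of the transfer theorem}

\subsection{Coefficients of the standard form}

\begin{lemma}\label{lem:day}
Let $Q$ be a von Neumann algebra, and let $\psi$ and $\rho_s$,
$s\in\Sigma$, be positive functionals on $Q$ with $\rho_s\leq\psi$.
There are nets of normal positive functionals $\psi_\nu$ and
$\rho_{s,\nu}$, over a common directed set, such that
$\rho_{s,\nu}\leq\psi_\nu$ and
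\[
  \psi_\nu\to\psi,\qquad\rho_{s,\nu}\to\rho_s\quad(s\in\Sigma)
\]
pointwise on $Q$.
\end{lemma}

\begin{proof}
It is enough to approximate finitely many $\rho_s$ at a time, taking the
other approximants to be zero. So assume that $\Sigma$ is finite, and fix
a finite set $X\subset Q$ and $\varepsilon>0$. Let $\mathcal C$ be the
convex set of tuples $(\psi',(\rho'_s),(\tau'_s))$ of normal positive
functionals that differ on $X$ from $(\psi,(\rho_s),(\psi-\rho_s))$ by
less than $\varepsilon$. The normal positive functionals are weak$^*$
dense in the positive ones, by the bipolar theorem. Hence a net in
$\mathcal C$ converges weak$^*$ to this last tuple, and along it
\[
  \delta_s=\rho'_s+\tau'_s-\psi'
\]
tends to zero weakly in $Q_*$. The tuples $(\delta_s)$ arising from
$\mathcal C$ form a convex set, so by the Hahn--Banach theorem one of
them satisfies $\sum_s\|\delta_s\|<\varepsilon$. Now
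$\rho'_s\leq\psi'+\delta_s\leq\psi'+\sum_r|\delta_r|$ for every $s$.
Replace $\psi'$ by the right-hand side, which is normal and within
$\varepsilon$ of $\psi'$ in norm.
\end{proof}

\begin{proposition}\label{prop:coefficients}
Let $N\subset Q$ be von Neumann algebras with a conditional expectation
$E\colon Q\to N$. For every unit vector $\xi\in L^2(N)_+$ there is a net
$(\xi_\nu)$ in $L^2(Q)_+$ such that
\begin{equation}\label{eq:coefficients}
  \lim_\nu\langle xJ_QyJ_Q\xi_\nu,\xi_\nu\rangle
  =\langle xJ_NyJ_N\xi,\xi\rangle,\qquad x,y\in N .
\end{equation}
In particular, $\|\xi_\nu\|\to1$.
\end{proposition}

\begin{proof}
Let $e\in N$ be the support of $\omega_\xi$. In either standard form, the
coefficient at a vector in the range of $eJeJ$ is unchanged when $x,y$
are replaced by $exe,eye$. Also, $E$ maps $eQe$ onto $eNe$. By (S3) we
may therefore assume that $\xi$ is cyclic and separating.

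Apply Lemma~\ref{lem:day} to the functionals
\[
  \psi=\langle E(\,\cdot\,)\xi,\xi\rangle,\qquad
  \rho_f=\langle E(\,\cdot\,)\xi,f\xi\rangle,
\]
where $f$ runs over the projections of $N'$. Write
$\psi_\nu=\omega_{\xi_\nu}$ with $\xi_\nu\in L^2(Q)_+$. After passing to a
tail, the net $(\xi_\nu)$ is bounded. It suffices to prove
\eqref{eq:coefficients} along an arbitrary ultrafilter containing the
tails. Let $\mathcal H$ be the corresponding ultrapower of the Hilbert
space $L^2(Q)$. Since $\psi_\nu(x^*x)\to\|x\xi\|^2$ for $x\in N$, the
formula
\[
  V(x\xi)=(x\xi_\nu)_\nu,\qquad x\in N,
\]
defines a complex-linear isometry $V\colon L^2(N)\to\mathcal H$.

Let $K,K',p,p'$ be associated with $(N,\xi)$, and let $p_\nu,p'_\nu$ be
the projections associated with $(Q,\xi_\nu)$. The latter induce real
orthogonal projections $P=(p_\nu)_\nu$ and $P'=(p'_\nu)_\nu$ on
$\mathcal H$, with $\ran P\perp\ii\ran P'$ by Lemma~\ref{lem:real}. We
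claim that
\begin{equation}\label{eq:ranges}
  VK\subset\ran P,\qquad VK'\subset\ran P' .
\end{equation}
The first inclusion holds because $N_\sa\subset Q_\sa$. For the second,
fix a projection $f\in N'$. As $0\leq\rho_{f,\nu}\leq\omega_{\xi_\nu}$,
there are positive contractions $b_\nu\in J_QQJ_Q$ with
$\rho_{f,\nu}=\langle\,\cdot\,\xi_\nu,b_\nu\xi_\nu\rangle$. The vector
$\zeta=(b_\nu\xi_\nu)_\nu$ lies in $\ran P'$. For $x\in N$,
\[
  \langle Vx\xi,\zeta\rangle=\lim_\nu\rho_{f,\nu}(x)
  =\langle x\xi,f\xi\rangle,
\]
so $V^*\zeta=f\xi$. On the other hand, $b_\nu^2\leq b_\nu$ and $f^2=f$
give
\[
  \|\zeta\|^2\leq\lim_\nu\rho_{f,\nu}(1)
  =\langle\xi,f\xi\rangle=\|f\xi\|^2=\|V^*\zeta\|^2 .
\]
Since $V$ is an isometry, this forces $\zeta=VV^*\zeta=Vf\xi$. The real
span of the projections is norm dense in $N'_\sa$, so \eqref{eq:ranges}
follows.

By \eqref{eq:ranges}, $PV$ equals $V$ on $K$ and vanishes on $\ii K'$.
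As $L^2(N)=K\oplus\ii K'$, this says that $PV=Vp$. In the same way,
$P'V=Vp'$. Hence $V$ intertwines $pp'p$ with $PP'P$, and by polynomial
approximation it intertwines their positive square roots. The square root
of $PP'P$ is induced by the operators $(p_\nu p'_\nu p_\nu)^{1/2}$. Using
\eqref{eq:root} first in $Q$ and then in $N$, we obtain for
$x,y\in N_\sa$
\begin{align*}
  \lim_\nu\langle xJ_QyJ_Q\xi_\nu,\xi_\nu\rangle
  &=\re\bigl\langle(PP'P)^{1/2}Vy\xi,Vx\xi\bigr\rangle\\
  &=\re\bigl\langle(pp'p)^{1/2}y\xi,x\xi\bigr\rangle
   =\langle xJ_NyJ_N\xi,\xi\rangle .
\end{align*}
Sesquilinearity extends this to all $x,y\in N$.
\end{proof}

\subsection{Minimal tensor norms}

\begin{theorem}[Theorem~\ref{thm:min}]\label{thm:min-main}
Let $R\subset M$ be co-amenable and let $D$ be a unital $C^*$-algebra.
Let $\pi$ and $\sigma$ be commuting representations of $M$ and $D$, with
$\pi$ normal. If $\pi\times\sigma$ is min-contractive on $R\odot D$,
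then it is min-contractive on $M\odot D$.
\end{theorem}

\begin{proof}
Let $H$ be the representation space. We show that
\begin{equation}\label{eq:goal}
  |\langle(\pi\times\sigma)(t)\eta,\eta\rangle|\leq\|t\|_{\min}
\end{equation}
for every unit vector $\eta\in H$ and every
$t=\sum_kx_k\otimes d_k\in M\odot D$. Applied to $t^*t$, this proves the
theorem.

Choose $\xi\in L^2(M)_+$ with
$\omega_\xi=\langle\pi(\,\cdot\,)\eta,\eta\rangle$. The partial isometry
$U\colon L^2(M)\to H$ that sends $x\xi$ to $\pi(x)\eta$ and has initial
space $\overline{M\xi}$ intertwines the actions of $M$. Hence
$\theta(d)=U^*\sigma(d)U$ belongs to $M'$, and
$x\theta(d)=U^*\pi(x)\sigma(d)U$ for $x\in M$. By hypothesis,
\[
  \mu\colon R\tmin D\to\BH(L^2(M)),\qquad\mu(r\otimes d)=r\theta(d),
\]
is therefore a well-defined complete contraction.

Put $N=M'$ and $Q=R'$. Co-amenability provides a conditional expectation
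$Q\to N$, and $L^2(M)$ is a standard form of $N$ with conjugation $J_M$.
The formula $\lambda(x)=J_Q(J_MxJ_M)J_Q$ defines a representation of $M$
on $L^2(Q)$ that commutes with $Q$. Let
\[
  T=\sum_k\lambda(x_k)\theta(d_k)\in\BH(L^2(Q)).
\]
Proposition~\ref{prop:coefficients}, applied to the elements
$\theta(d_k)$ and $J_Mx_kJ_M$ of $N$, gives
\[
  \langle(\pi\times\sigma)(t)\eta,\eta\rangle
  =\sum_k\langle\theta(d_k)x_k\xi,\xi\rangle
  =\lim_\nu\langle T\xi_\nu,\xi_\nu\rangle .
\]
It remains to check that $\|T\|\leq\|t\|_{\min}$.

Every normal representation of $Q\subset\BH(L^2(M))$ is contained in a
multiple of the identity representation \cite[Theorem~IV.5.5]{Tak}. So
there is an isometry $W\colon L^2(Q)\to L^2(M)\otimes\ell^2(I)$ with
$Wq=(q\otimes1)W$ for $q\in Q$. The operators $W\lambda(x)W^*$ commute
with $Q\otimes1$, so their matrix entries lie in $Q'=R$. Compressing them
to a set of $n$ coordinates defines a completely positive contraction
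$\alpha\colon M\to M_n(R)$. The compression of $WTW^*$ to the same
coordinates is
\[
  \sum_k\alpha(x_k)(\theta(d_k)\otimes1_n)
  =(\id_{M_n}\otimes\mu)\bigl((\alpha\otimes\id_D)(t)\bigr),
\]
which has norm at most $\|t\|_{\min}$. Taking the supremum over finite
sets of coordinates yields $\|T\|=\|WTW^*\|\leq\|t\|_{\min}$, and
\eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $D$ be a unital $C^*$-algebra and $\pi\times\sigma$ a representation
of $B\tmin D$. It restricts to a representation of $A\tmin D$, and
$\bar\pi$ restricts on $A^{**}$ to the normal extension of $\pi|_A$.
Since $A$ is locally reflexive, Lemma~\ref{lem:duality} shows that
$\bar\pi\times\sigma$ is min-contractive on $A^{**}\odot D$. By
Theorem~\ref{thm:min-main}, it is min-contractive on $B^{**}\odot D$.
Hence $B$ is locally reflexive, again by Lemma~\ref{lem:duality}.
\end{proof}

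\section{Injective von Neumann algebras}

The case $R=\C$ of Theorem~\ref{thm:min} contains Connes' theorem that
injectivity implies semidiscreteness \cite{Con76,Con79}. That theorem was
not used above, so the argument reproves it, for algebras of every type.

\begin{corollary}
Every injective von Neumann algebra $M$ is semidiscrete.
\end{corollary}

\begin{proof}
The algebra $M'=J_MMJ_M$ is injective, so $\C\subset M$ is co-amenable.
Take $D=M'$ and the identity representations in
Theorem~\ref{thm:min-main}. The product map
$M\odot M'\to\BH(L^2(M))$ is then min-contractive, which is the criterion
for semidiscreteness of Effros and Lance \cite[Theorem~4.1]{EL}.
\end{proof}

\end{document}
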